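\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\es}{\varnothing}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\qed}{\hfill $\square$}

\begin{document}

\centerline{\Large \bf Sahi's correlation inequalities for}

\bigskip
\centerline{\Large \bf three logically dependent events}

\vspace{10mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
Sahi conjectured that the Harris--FKG inequality belongs to an infinite
hierarchy of correlation inequalities. Already the inequality for three
increasing events is open, and it does not follow from positive association.

We prove the conjecture, in all orders, for non-negative increasing functions
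of three increasing events that are logically dependent, which means that one
of their eight atoms has probability zero. The essential case is that of an
event contained in the union of the other two. The measure may be any FKG
measure, on any number of sites. The main step is a covariance inequality
for four events, obtained from M\"obius inversion and a dimension count.
It also gives a quantitative form of a theorem of Kahn. When all eight atoms
have positive probability, we reduce the hierarchy to a single inequality,
which remains open.
\end{abstract}

\vspace{5mm}
\noindent Key Words: correlation inequalities, FKG measures, M\"obius inversion

\clearpage

\section*{Introduction}

Two increasing events are positively correlated under a product measure.
This is the inequality of Harris \cite{Harris}. Fortuin, Kasteleyn and
Ginibre \cite{FKG} extended it to the log-supermodular measures now called
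{\em FKG measures}, and it is a basic tool in percolation theory,
statistical mechanics and combinatorics. Much less is known about the joint
distribution of three or more increasing events. The third cumulant, for
instance, can have either sign.

Following work of Richards \cite{Richards}, Sahi \cite{Sahi} proposed to
replace the cumulants by the symmetric multilinear functionals
\begin{equation} \label{Em}
   E_m(f_1,\dots,f_m) \; = \; \sum_{\sigma\in S_m} (-1)^{c(\sigma)-1}
   \prod_{\gamma} \mu\Bigl(\,\prod_{i\in\gamma} f_i\Bigr) .
\end{equation}
Here, $\gamma$ runs through the $c(\sigma)$ cycles of the permutation
$\sigma$, and $\mu(f)$ is the expectation of $f$. {\em Sahi's conjecture\/}
states that $E_m\ge 0$ for every $m$, whenever $\mu$ is an FKG measure and
the $f_i$ are non-negative and increasing. The functional $E_2$ is the
covariance. If we identify events with their indicator functions, the next
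one reads
\begin{equation} \label{E3}
\begin{split}
   E_3(A,B,C) \; = \;\; & 2\mu(A\cap B\cap C) + \mu(A)\mu(B)\mu(C) \\
   & - \mu(A)\mu(B\cap C) - \mu(B)\mu(A\cap C) - \mu(C)\mu(A\cap B) .
\end{split}
\end{equation}

The arguments given in \cite{Richards} for $m=3,4,5$ have gaps, see the
discussion in \cite{LS}. Sahi proved his conjecture on $\{0,1\}^2$, and for
a subclass of the increasing functions under product measures. Lieb and Sahi
\cite{LS} proved it for Lebesgue measure on the unit square, and for
rectangles in any dimension. Kahn \cite{Kahn} singled out the case $m=3$ and
established one of its qualitative consequences: under a product measure,
if $\mu(A)>0$, if $B$ is independent of $A\cap C$, and if $C$ is independent
of $A\cap B$, then $B$ and $C$ are independent. One of his proofs begins with
a reduction to the situation where
\begin{equation} \label{cover}
   A \; \subset \; B\cup C .
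\end{equation}

Even under (\ref{cover}), the inequality $E_3\ge 0$ is out of reach of
{\em positive association}, the property that all pairs of increasing events
are positively correlated. The fixed points of a random permutation of three
letters are positively associated \cite{FDS}. Yet, as observed in
\cite{Kahn}, they give rise to three increasing events that violate the
inequality, and these events satisfy (\ref{cover}). Gladkov \cite{Gladkov}
then found a family of quadratic inequalities that hold for FKG measures
and exclude this example. The results of Kahn and Gladkov are the closest
predecessors of ours.

The purpose of this paper is to settle the conjecture for triples with
property (\ref{cover}), and more generally for {\em logically dependent\/}
triples. By this we mean that at least one of the eight atoms generated by
$A$, $B$ and $C$ is a null set. For such a triple, we prove $E_m\ge 0$ for
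all $m$ and all non-negative increasing functions of the three indicators
(Theorem~\ref{main}). Nothing is assumed about the number of sites, or about
the way the events depend on them. For an arbitrary triple, we obtain
$$ E_3(A,B,C) \; \ge \; -\,\Cov(B,C)\;\mu\bigl(A\setminus(B\cup C)\bigr), $$
which contains Kahn's theorem. We do not prove the full conjecture: the sign
of $E_3$ for general triples with eight atoms of positive probability remains
undecided.

Section~\ref{prel} fixes the notation and recalls M\"obius inversion.
In Section~\ref{pairs}, we represent a product of two probabilities by a
single increasing event with a useful interpolation property.
Section~\ref{four} contains the central argument, which leads to an inequality
for four events. It is applied to $E_3$ in Section~\ref{three}, and the
higher orders follow in Section~\ref{all}. Section~\ref{after} comments on
what is left open. The Appendix shows by an example that our result is not a
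consequence of Gladkov's inequalities for the law of the three events.

\bigskip
\section{Preliminaries} \label{prel}

Let $N$ be a finite, linearly ordered set of {\em sites}. A
{\em configuration\/} is a subset of $N$, and an {\em event\/} is a subset
of $2^N$. The symbol $\subset$ allows equality. An event $U$ is
{\em increasing\/} if $Z\in U$ and $Z\subset Z'$ imply $Z'\in U$. For any
event $F$, we write
$$ F^c \, = \, 2^N\setminus F \quad\mbox{and}\quad
   F^* \, = \, \{N\setminus Z \mid Z\in F\}. $$
If $U$ is increasing, so is $(U^c)^*$. Covariances of events are those of
their indicator functions, so $\Cov(F,G)=\Cov(F^c,G^c)$.

A {\em product measure\/} is a probability measure on $2^N$ under which the
sites are occupied independently, not necessarily with the same probability.
An {\em FKG measure\/} is a probability measure with
$\mu(X\cup Y)\,\mu(X\cap Y)\ge\mu(X)\,\mu(Y)$ for all configurations $X,Y$.
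Following \cite{Kahn}, we call a measure on $2^N$ a {\em UI measure\/} (for
`underlying independents') if it is a limit of images of product measures
under order-preserving maps $2^{N'}\to 2^N$, where the finite set $N'$ may
vary. We use two known results. The first is from \cite{Harris}. For the
second, see \cite[Footnote~1]{Kahn} and \cite[Prop.~3.1]{Gladkov}.

\begin{fact} \label{harris}
   Under a product measure, $\Cov(U,V)\ge 0$ for all increasing events
   $U$ and\/ $V$. \qed
\end{fact}

\begin{fact} \label{fkg-ui}
   Every FKG measure is a UI measure. \qed
\end{fact}

Preimages under an order-preserving map respect unions, intersections and
inclusions, and they take increasing events to increasing events. Hence
Fact~\ref{harris} extends to UI measures, as will the inequality of
Section~\ref{four}. Two further properties are clear from the definition.
Under a UI measure, the joint law of the indicators of finitely many
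increasing events is again UI. Also, the image $\mu^*$ of $\mu$ under
$Z\mapsto N\setminus Z$ is a product measure (a UI measure) if $\mu$ is one.

Our main tool is M\"obius inversion on $2^N$, compare \cite{Rota}. Each
function $f\!:2^N\to\RR$ has a unique representation
\begin{equation} \label{moebius}
   f(Z) \, = \, \sum_{S\subset Z} \widehat f(S), \quad\mbox{with}\quad
   \widehat f(S) \, = \, \sum_{Z\subset S} (-1)^{|S\setminus Z|} f(Z).
\end{equation}
Thus, $f$ is a multilinear polynomial in the occupation variables $x_i$,
and $\widehat f(S)$ is the coefficient of $\prod_{i\in S}x_i$. We call $S$ a
{\em monomial\/} of $f$ if $\widehat f(S)\neq 0$, and a {\em maximal\/}
monomial if it is contained in no other one. We also set
$\supp f=\{Z\mid f(Z)\ne 0\}$ and $f^*(Z)=f(N\setminus Z)$.

\begin{fact} \label{monomials}
   Let $U$ be an increasing event and $f\!:2^N\to\RR$.
   \begin{enumerate}
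   \item[\rm (a)] One has\/ $\supp f\subset U$ if and only if all monomials
      of $f$ lie in $U$.
   \item[\rm (b)] The functions $f$ and $f^*$ have the same maximal monomials.
   \item[\rm (c)] If\/ $\supp f\subset U^*$, all maximal monomials of $f$
      lie in $U$.
   \end{enumerate}
\end{fact}
{\sc Proof}: The event $U^c$ is closed under taking subsets. By
(\ref{moebius}), $f$ vanishes on it if and only if $\widehat f$ does, which
is (a). The polynomial $f^*$ arises from $f$ by the substitution
$x_i\mapsto 1-x_i$. Hence every monomial of $f^*$ is contained in a monomial
of $f$, and vice versa. This gives (b). Part (c) follows from (b), together
with (a) for $f^*$. \qed

\bigskip
\section{Pairs of configurations} \label{pairs}

All terms in (\ref{E3}) but one are at most quadratic in $\mu$, and can be
expressed through two independent configurations $X$ and $Y$. To treat the
cubic term in the same way, we construct an increasing event of probability
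$\mu(V)\mu(W)$ in $2^N\times 2^N$. The obvious candidate $V\times W$ does
not have the property stated in Proposition~\ref{interpol} below, so we
rearrange it.

If $N\neq\es$, let $n$ be its last site. An event $V$ has the two
{\em sections}
$$ V_0 = \{Z\subset N\setminus\{n\} \mid Z\in V\}, \qquad
   V_1 = \{Z\subset N\setminus\{n\} \mid Z\cup\{n\}\in V\}. $$
If $V$ is increasing, they are increasing as well, with $V_0\subset V_1$.
Likewise, a set $\Gamma$ of pairs $(X,Y)$ has four sections $\Gamma_{ij}$,
where $i$ and $j$ are the occupation numbers of $n$ in $X$ and in $Y$.

For increasing events $V$ and $W$, define
$\Gamma=\Gamma(V,W)\subset 2^N\times 2^N$ recursively. If $N=\es$, let
$\Gamma=V\times W$. Otherwise, let
\begin{equation} \label{gamma}
\begin{aligned}
   \Gamma_{00} & = \Gamma(V_0,W_0), \qquad &
   \Gamma_{01} & = \Gamma(V_0,W_1)\cap\Gamma(V_1,W_0), \\
   \Gamma_{11} & = \Gamma(V_1,W_1), &
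   \Gamma_{10} & = \Gamma(V_0,W_1)\cup\Gamma(V_1,W_0).
\end{aligned}
\end{equation}

\begin{lemma} \label{gamma-prop}
   The set\/ $\Gamma(V,W)$ is increasing in $(X,Y)$. For every product
   measure $\mu$, it satisfies
   $(\mu\otimes\mu)\bigl(\Gamma(V,W)\bigr)=\mu(V)\mu(W)$.
\end{lemma}
{\sc Proof}: By induction on $|N|$, the set $\Gamma(V,W)$ can only grow when
$V$ or $W$ is enlarged. Consequently,
$\Gamma_{00}\subset\Gamma_{01}\subset\Gamma_{10}\subset\Gamma_{11}$. A second
induction then shows that $\Gamma$ is increasing.

The formula is clear for $N=\es$. Otherwise, let $p=1-q$ be the probability
that $n$ is occupied, and let $v_i$ and $w_i$ be the probabilities of the
sections $V_i$ and $W_i$. The probabilities of the union and the intersection
of two sets add up to the sum of their probabilities. By induction, we obtain
\begin{eqnarray*}
   (\mu\otimes\mu)(\Gamma) & = & q^2v_0w_0+pq\,(v_0w_1+v_1w_0)+p^2v_1w_1 \\
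   & = & (qv_0+pv_1)(qw_0+pw_1),
\end{eqnarray*}
as claimed. \qed

\smallskip
Complementary pairs play a special role, and we define
$$ V\star W \; := \;
   \{Z\subset N \mid (Z,N\setminus Z)\in\Gamma(V,W)\}. $$
For $N=\es$, this is $V\cap W$. Otherwise, (\ref{gamma}) gives
\begin{equation} \label{star}
\begin{split}
   (V\star W)_0 & \; = \; (V_0\star W_1)\cap(V_1\star W_0), \\
   (V\star W)_1 & \; = \; (V_0\star W_1)\cup(V_1\star W_0).
\end{split}
\end{equation}
Since $V_0\subset V_1$ and $W_0\subset W_1$, induction yields
\begin{equation} \label{star-sub}
   V\star W \; \subset \; V\cap W .
\end{equation}

Any pair is complementary on the set of sites where its members differ.
For disjoint sets $I,J\subset N$, the pairs
\begin{equation} \label{fibre}
   (X,Y) \; = \; \bigl(I\cup Z,\; I\cup(J\setminus Z)\bigr),
   \qquad Z\subset J,
\end{equation}
will be said to form a {\em fibre}. They arise from one another by exchanging
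sites between $X$ and $Y$. The fibres partition $2^N\times 2^N$. If $\mu$ is
a product measure, all pairs of one fibre have the same weight under
$\mu\otimes\mu$. The {\em trace\/} of an event $F$ on the fibre is
$F'=\{Z\subset J\mid I\cup Z\in F\}$, where $J$ inherits its order from $N$.

\begin{lemma} \label{trace}
   The pair $(\ref{fibre})$ lies in\/ $\Gamma(V,W)$ if and only if\/
   $Z\in V'\star W'$.
\end{lemma}
{\sc Proof}: We use induction on $|N|$, the case $N=\es$ being trivial.
If $n\notin J$, then $X$ and $Y$ have the same occupation number $i$ at $n$.
The relevant section of $\Gamma$ is $\Gamma(V_i,W_i)$, and $V',W'$ are the
traces of $V_i,W_i$, so the induction hypothesis applies. If $n\in J$, it is
the last site of $J$, and the sections of $V'$ and $W'$ are the traces of the
sections of $V$ and $W$. The claim then follows by comparing (\ref{gamma})
with (\ref{star}). \qed

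\smallskip
The reason for this construction is that the values on $V\star W$ are
redundant for functions without monomials in $W$.

\begin{prop} \label{interpol}
   Let\/ $V$ and\/ $W$ be increasing, and let $f$ have no monomial in\/ $W$.
   If $f$ vanishes on\/ $V\setminus(V\star W)$, it vanishes on all of\/ $V$.
\end{prop}
{\sc Proof}: Order the configurations lexicographically, with $Z\prec Z'$ if
the first site at which they differ belongs to $Z'$. It suffices to prove the
following claim, which we do by induction on $|N|$.
\begin{quote}
   If $f$ has no monomial in $W$, and if $Z$ is the first element of $V$
   with $f(Z)\neq 0$, then $Z\notin V\star W$.
\end{quote}
If $N=\es$, then $f(\es)\ne 0$ forces $W$ to be empty, and the claim holds.

Let $N\ne\es$. For $S\subset N\setminus\{n\}$, put $f_0(S)=f(S)$ and
$f_1(S)=f(S\cup\{n\})$, and let $g=f_1-f_0$. Then
$$ \widehat g(S) \, = \, \widehat f(S\cup\{n\}) \quad\mbox{and}\quad
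   \widehat{f_1}(S) \, = \, \widehat f(S)+\widehat f(S\cup\{n\}). $$
So $g$ has no monomial in $W_1$, and $f_1$ has none in $W_0$.

Now fix $S=Z\setminus\{n\}$. If $S'\subset N\setminus\{n\}$ precedes $S$,
both $S'$ and $S'\cup\{n\}$ precede $Z$. Hence $f_1$ vanishes at all elements
of $V_1$ before $S$. Since $V_0\subset V_1$, the function $g$ vanishes at all
elements of $V_0$ before $S$. The induction hypothesis and (\ref{star-sub})
thus give two implications:
\begin{enumerate}
\item[(i)] If $S\in V_1$ and $f_1(S)\ne 0$, then $S\notin V_1\star W_0$.
\item[(ii)] If $S\notin V_0$ or $g(S)\ne 0$, then $S\notin V_0\star W_1$.
\end{enumerate}

Suppose that $n\notin Z$. Then $S\in V_0\subset V_1$ and $f_0(S)\ne 0$, so
$f_1(S)$ and $g(S)$ cannot both vanish. At least one of (i) and (ii) applies,
and $S\notin(V\star W)_0$ by (\ref{star}).

Suppose that $n\in Z$. Then (i) applies. Since $S\prec Z$, we have
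$S\notin V_0$ or $f_0(S)=0$, and the latter means $g(S)=f_1(S)\ne 0$. So (ii)
applies as well, and $S\notin(V\star W)_1$. \qed

\smallskip\noindent
{\sc Remark}: Up to complementation of the configurations, (\ref{star}) is
the recursion for the sets that are order shattered by the family $V\cap W^*$,
in the sense of Anstee, R\'onyai and Sali \cite{ARS}. Their link with
lexicographic leading terms is well known, see also the lex game of
\cite{FRR}. We do not need any result from this theory.

\bigskip
\section{An inequality for four events} \label{four}

Throughout this section, $R,U,V,W$ are increasing events with
\begin{equation} \label{hyp}
   U\cap V \; \subset \; W .
\end{equation}
They will later be obtained from complements of the events we are interested
in. We first prove a counting statement for complementary pairs, and then sum
it over the fibres. This two-step scheme is familiar from the van den
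Berg--Kesten--Reimer inequality \cite{BF,Reimer}. Dimension arguments with
polynomials on the cube are also used for increasing families in \cite{BLST}.

\subsection{Counting dimensions}

Consider the vector space
$$ \Sigma \; = \; \{ f\!:2^N\to\RR \mid \supp f\subset U\cap R^*,
   \mbox{ and $f$ has no monomial in } V\cup W\}. $$
We estimate its dimension from both sides. For the lower bound, let
\begin{equation} \label{M}
   M \; = \; (U\cup V)\cap(R\cup W)\cap(V\cup W).
\end{equation}

\begin{lemma} \label{lower}
   One has\/ $\dim\Sigma\,\ge\,|(U\cup V)\cap(R\cup W)^*|-|M|$.
\end{lemma}
{\sc Proof}: Take the functions $f$ with support in
$(U\cup V)\cap(R\cup W)^*$, and impose the $|M|$ linear conditions that
$\widehat f$ vanishes on $M$. It is enough to show that every solution lies
in $\Sigma$.

By Fact~\ref{monomials}(a) and (c), each maximal monomial of $f$ belongs to
$U\cup V$ and to $R\cup W$. It does not belong to $M$, so it lies outside
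$V\cup W$. Since $V\cup W$ is increasing, Fact~\ref{monomials}(b) shows that
all monomials of $f$ and of $f^*$ lie outside $V\cup W$.

On the other hand, by Fact~\ref{monomials}(a), all monomials of $f$ lie in
$U\cup V$, and all monomials of $f^*$ lie in $R\cup W$. They must therefore
lie in $U$ and in $R$, respectively. The converse direction of
Fact~\ref{monomials}(a) gives $\supp f\subset U$ and $\supp f^*\subset R$.
Hence $f\in\Sigma$. \qed

\begin{lemma} \label{upper}
   One has\/ $\dim\Sigma\,\le\,|F_1|+|F_2|$, where
   $$ F_1 \, = \, \bigl((V\cap W)\setminus(V\star W)\bigr)\cap R^*
      \quad\mbox{and}\quad
      F_2 \, = \, (U\setminus V)\cap(R\setminus W)^* . $$
\end{lemma}
{\sc Proof}: Let $f\in\Sigma$ vanish on $F_1\cup F_2$. We show that $f=0$.

A configuration $Z\in V$ with $f(Z)\ne 0$ lies in $U\cap V\cap R^*$, hence
in $V\cap W\cap R^*$ by (\ref{hyp}). As $Z\notin F_1$, it belongs to
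$V\star W$. So $f$ vanishes on $V\setminus(V\star W)$, and then on $V$ by
Proposition~\ref{interpol}.

We now know that $\supp f\subset(U\setminus V)\cap R^*$. Since $f$ vanishes on
$F_2$, it follows that $\supp f\subset W^*$. By Fact~\ref{monomials}(c), any
maximal monomial of $f$ would lie in $W$, which the definition of $\Sigma$
forbids. Thus $f=0$. \qed

\smallskip
In view of (\ref{star-sub}), the two lemmas combine into the following
estimate.

\begin{prop} \label{count}
   If $R,U,V,W$ are increasing and satisfy $(\ref{hyp})$, then
   \begin{multline*}
      |(V\star W)\cap R^*| + |(U\cup V)\cap(R\cup W)^*| \\
      \le \; |M| + |V\cap W\cap R^*| + |(U\setminus V)\cap(R\setminus W)^*| ,
   \end{multline*}
   with the event $M$ of\/ $(\ref{M})$. \qed
\end{prop}

\subsection{Summation over the fibres}

Let $\mu$ be a product measure. On each fibre, the traces of $R,U,V,W$ are
increasing and satisfy (\ref{hyp}), so Proposition~\ref{count} applies to
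them. For events $F$ and $G$, the number $|F'\cap(G')^*|$ counts the pairs of
the fibre with $X\in F$ and $Y\in G$. By Lemma~\ref{trace}, the first term of
the proposition counts the pairs in $\Gamma=\Gamma(V,W)$ with $Y\in R$.
We multiply by the common weight of the pairs in the fibre and add up, with
the result
\begin{multline} \label{summed}
   (\mu\otimes\mu)\bigl(\Gamma\cap\{Y\in R\}\bigr)
   + \mu(U\cup V)\,\mu(R\cup W) \\
   \le \; \mu(M) + \mu(V\cap W)\,\mu(R)
   + \mu(U\setminus V)\,\mu(R\setminus W).
\end{multline}
Now $\mu\otimes\mu$ is a product measure on two copies of $N$. So
Fact~\ref{harris} and Lemma~\ref{gamma-prop} give
$$ (\mu\otimes\mu)\bigl(\Gamma\cap\{Y\in R\}\bigr)
   \; \ge \; \mu(V)\mu(W)\mu(R). $$
Next, $M$ is the union of $V\cap(R\cup W)$ and $W\cap(U\cup V)$, and these
two events intersect in $V\cap W$. Hence
$$ \mu(M) \; = \; \mu\bigl(V\cap(R\cup W)\bigr)
   +\mu\bigl(W\cap(U\cup V)\bigr)-\mu(V\cap W). $$
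Finally, from $\mu(U\setminus V)=\mu(U\cup V)-\mu(V)$ and
$\mu(R\setminus W)=\mu(R\cup W)-\mu(W)$, we get
\begin{multline*}
   \mu(U\cup V)\mu(R\cup W)-\mu(U\setminus V)\mu(R\setminus W) \\
   = \; \mu(V)\mu(R\cup W)+\mu(W)\mu(U\cup V)-\mu(V)\mu(W).
\end{multline*}
With these three relations, (\ref{summed}) turns into
\begin{equation} \label{dual}
   \Cov(V,R\cup W)+\Cov(W,U\cup V) \; \ge \; \bigl(1-\mu(R)\bigr)\Cov(V,W).
\end{equation}
It remains to pass to complements.

\begin{theorem} \label{four-events}
   Let $\mu$ be a UI measure, for instance an FKG measure. If $A,B,C,D$ are
   increasing events with $C\subset B\cup D$, then
   $$ \Cov(B,A\cap C)+\Cov(C,B\cap D) \; \ge \; \mu(A)\Cov(B,C). $$
\end{theorem}
{\sc Proof}: Let $\mu$ first be a product measure. The events
$$ R=(A^c)^*, \quad V=(B^c)^*, \quad W=(C^c)^*, \quad U=(D^c)^* $$
are increasing and satisfy (\ref{hyp}). For these events and the product
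measure $\mu^*$, inequality (\ref{dual}) is the assertion. It passes to images
under order-preserving maps by taking preimages of $A,B,C,D$, and to limits by
continuity. FKG measures are covered by Fact~\ref{fkg-ui}. \qed

\smallskip\noindent
{\sc Remark}: Equality can occur with a positive right-hand side. Take three
sites, each occupied with probability $p=1-q$, and let
$$ A=\{x_2=1\}, \;\; B=\{x_1\vee x_3=1\}, \;\; C=\{x_1\vee x_2=1\}, \;\;
   D=\{x_2\vee x_3=1\}. $$
Then $\Cov(B,A\cap C)=0$ and $\Cov(C,B\cap D)=p^2q^3$, while $\mu(A)=p$ and
$\Cov(B,C)=pq^3$.

\bigskip
\section{Three events} \label{three}

{}From now on, $\mu$ is a UI measure and $A,B,C$ are increasing. Two
rearrangements of (\ref{E3}) will be useful. The first is
\begin{equation} \label{E3-cov}
   E_3(A,B,C) \; = \; \Cov(B,A\cap C)+\Cov(C,A\cap B)-\mu(A)\Cov(B,C).
\end{equation}
The second displays the dependence on $A$. We have
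$E_3(A,B,C)=\mu(1_A\,h)$, with
$$ h \; = \; 2\cdot 1_{B\cap C}-\mu(C)\,1_B-\mu(B)\,1_C-\Cov(B,C). $$
Since $0\le\Cov(B,C)\le 1-\mu(C)$, this function satisfies
\begin{equation} \label{signs}
   h \, = \, -\Cov(B,C) \, \le \, 0 \;\mbox{ on } (B\cup C)^c,
   \qquad h \, \ge \, 0 \;\mbox{ on } B\cap C .
\end{equation}

If $C\subset A\cup B$, we may choose $D=A$ in Theorem~\ref{four-events}, and
(\ref{E3-cov}) gives $E_3(A,B,C)\ge 0$. By the symmetry of $E_3$, the same is
true whenever one of the three events is contained in the union of the other
two. In particular, $E_3\bigl(A\cap(B\cup C),B,C\bigr)\ge 0$ holds without any
assumption. Together with (\ref{signs}), this proves the next statement.

\begin{theorem} \label{quant}
   Under a UI measure, any three increasing events satisfy
   $$ E_3(A,B,C) \; \ge \; -\,\Cov(B,C)\;\mu\bigl(A\setminus(B\cup C)\bigr). $$
   Equivalently,
   $\Cov(B,A\cap C)+\Cov(C,A\cap B)\ge\mu\bigl(A\cap(B\cup C)\bigr)\Cov(B,C)$.
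   \qed
\end{theorem}

\noindent
{\sc Remark}: Since $\mu\bigl(A\cap(B\cup C)\bigr)\ge\mu(A)\mu(B\cup C)$, the
second form implies Kahn's theorem from the Introduction, now for all UI
measures. Its right-hand side cannot be multiplied by any constant larger than
$1$. To see this, take $B$ and $C$ as in the previous remark, with
$A=\{x_2\vee x_3=1\}$. Then $A\subset B\cup C$ and $E_3(A,B,C)=p^3q^3$.
The quotient of the two sides is $2/(2-p)$, which tends to $1$ as $p\to 0$.

\begin{prop} \label{dependent}
   If $A,B,C$ are increasing and logically dependent under a UI measure,
   then $E_3(A,B,C)\ge 0$.
\end{prop}
{\sc Proof}: Up to a permutation of the events, there are four kinds of atoms.
If $A\setminus(B\cup C)$ is a null set, Theorem~\ref{quant} applies.
If $(B\cap C)\setminus A$ is a null set, choose $D=A\cup C$ in
Theorem~\ref{four-events}. Then $B\cap D$ agrees with $A\cap B$ almost surely,
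and the claim follows from (\ref{E3-cov}).

The other two cases reduce to the first. By positive association,
$\mu(A\cap B\cap C)=0$ forces one of the events to be null, say $A$. Likewise,
$\mu(A^c\cap B^c\cap C^c)=0$ forces one of them to be almost sure, say $B$.
Either way, $A\setminus(B\cup C)$ is a null set. \qed

\smallskip
The same result, for the measure $\mu^*$, applies to three decreasing events.
Expanding (\ref{E3}) shows that $E_3(A,B,C)+E_3(A^c,B^c,C^c)$ equals the sum of
the three pairwise covariances. We thus have a two-sided bound.

\begin{coro} \label{two-sided}
   Under the assumptions of Proposition~$\ref{dependent}$, one has
   $0\le E_3(A,B,C)\le\Cov(A,B)+\Cov(A,C)+\Cov(B,C)$. \qed
\end{coro}

Logical dependence typically comes from transitivity or from a triangle
inequality. In bond or site percolation on a finite directed graph, for
example, open paths from $u$ to $v$ and from $v$ to $w$ combine into one from
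$u$ to $w$. Corollary~\ref{two-sided} therefore applies to these three
connection events. It also applies to the events $\{d(u,v)\le s\}$,
$\{d(v,w)\le t\}$ and $\{d(u,w)\le s+t\}$, where $d$ is the distance in the
open subgraph.

\bigskip
\section{All orders} \label{all}

To proceed to larger $m$, we use the recursion of Lieb and Sahi
\cite[Prop.~3.3]{LS},
\begin{equation} \label{recursion}
\begin{split}
   E_m(f_1,\dots,f_m) \; = \;\; &
   \sum_{i=1}^{m-1}E_{m-1}(f_1,\dots,f_if_m,\dots,f_{m-1}) \\
   & - \,\mu(f_m)\,E_{m-1}(f_1,\dots,f_{m-1}).
\end{split}
\end{equation}
It holds for arbitrary functions and $m\ge 2$, and is obtained by deleting
$m$ from its cycle in (\ref{Em}). It allows us to restrict attention to
{\em antichains}, that is, to tuples of events none of which is contained in
another.

\begin{lemma} \label{antichain}
   Let $\mathcal L$ be a family of events that is closed under intersection.
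   If $E_m\ge 0$ on all antichains in $\mathcal L$, for all $m$, then
   $E_m\ge 0$ on all tuples from $\mathcal L$, for all $m$.
\end{lemma}
{\sc Proof}: We use induction on $m$, noting that a single event is an
antichain. If $(F_1,\dots,F_m)$ is not an antichain, we may assume
$F_1\subset F_m$ by symmetry. The term $i=1$ in (\ref{recursion}) and the last
term then add up to $\bigl(1-\mu(F_m)\bigr)E_{m-1}(F_1,\dots,F_{m-1})$.
This, and every other term, is non-negative by the induction hypothesis. \qed

\smallskip
Let us say that {\em Sahi's conjecture holds for the triple\/} $(A,B,C)$ if
$E_m(f_1,\dots,f_m)\ge 0$ for all $m$ and all $f_i=\varphi_i(1_A,1_B,1_C)$
with non-negative increasing functions $\varphi_i$ on $\{0,1\}^3$.

\begin{prop} \label{reduction}
   Under a UI measure, Sahi's conjecture holds for a triple $(A,B,C)$ of
   increasing events if and only if $E_3(A,B,C)\ge 0$.
\end{prop}
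{\sc Proof}: Necessity is clear, so let $E_3(A,B,C)\ge 0$. The law of
$(1_A,1_B,1_C)$ is UI. We may thus work on $\{0,1\}^3$, with $A,B,C$ the three
coordinate events. Each $\varphi_i$ is a non-negative linear combination of
indicators of increasing events. By multilinearity and Lemma~\ref{antichain},
only antichains of increasing events need to be considered. For $m\le 2$, the
claim follows from positive association.

Let $m=3$. By Proposition~\ref{dependent}, we may assume that $F_1,F_2,F_3$
are not logically dependent. Then each $F_i$ contains a point $z_i$ that lies
in neither of the other two events. These points are pairwise incomparable,
so they are either $110,101,011$ or $100,010,001$. In the first case,
$F_i=\{z_i,111\}$, because any point with a single $1$ lies below two of the
$z_i$. This gives $F_1\cap F_2\subset F_3$, contrary to our assumption.
In the second case, after renumbering,
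$$ F_1\in\bigl\{A,\,A\cup\{011\}\bigr\}, \quad
   F_2\in\bigl\{B,\,B\cup\{101\}\bigr\}, \quad
   F_3\in\bigl\{C,\,C\cup\{110\}\bigr\}. $$
So the triple arises from $(A,B,C)$ in at most three steps, each of which adds
to one event a point that belongs to both of the others. By (\ref{signs}),
such a step does not decrease $E_3$.

Let $m\ge 4$, and let $H$ be the event that at least two coordinates equal
$1$. There are twenty increasing events in $\{0,1\}^3$. Fifteen of them make
up the chain
$$ A\cap B \;\subset\; A\cap H \;\subset\; A \;\subset\; A\cup H
   \;\subset\; A\cup B $$
and its two images under cyclic permutations of $A,B,C$. Four more are
comparable with all others, namely $\es$, $A\cap B\cap C$, $A\cup B\cup C$ and
the whole space. The last one is $H$, which is comparable with all but
$A$, $B$ and $C$. Hence $(A,B,C,H)$ is, up to order, the only antichain with
more than three members. Since $A\cap H=A\cap(B\cup C)$, we have
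$E_3(A\cap H,B,C)\ge E_3(A,B,C)$ by (\ref{signs}), and similarly for $B$ and
$C$. Now (\ref{recursion}) gives
$$ E_4(A,B,C,H) \; \ge \; \bigl(3-\mu(H)\bigr)\,E_3(A,B,C) \; \ge \; 0, $$
which completes the proof. \qed

\smallskip
Propositions~\ref{dependent} and \ref{reduction} together yield the result
announced in the Introduction.

\begin{theorem} \label{main}
   Let $\mu$ be an FKG measure or, more generally, a UI measure. If the
   increasing events $A,B,C$ are logically dependent, then
   $E_m(f_1,\dots,f_m)\ge 0$ for all $m\ge 1$ and all non-negative increasing
   functions $f_1,\dots,f_m$ of\/ $(1_A,1_B,1_C)$. In particular, Sahi's
   conjecture holds for every triple with $A\subset B\cup C$. \qed
\end{theorem}

\bigskip
\section{Afterthoughts} \label{after}

The hypothesis (\ref{hyp}) enters our argument at a single point, in the proof
of Lemma~\ref{upper}. Without it, a function in $\Sigma$ may be non-zero on
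$(U\cap V)\setminus W$. One can prescribe these values as well, but the
resulting bound on $\dim\Sigma$ is then too weak to give $E_3\ge 0$. We do not
know how to avoid this loss. In particular, Theorem~\ref{quant} says little
when each of the three events is unlikely to be accompanied by either of the
other two. By Proposition~\ref{reduction}, a proof of $E_3\ge 0$ in the
remaining case would at once give all orders for functions of three events.

It is also instructive to compare our proof with those of the inequalities of
Harris and Gladkov. There, one conditions on a site. This writes the law of the
events as a mixture of two laws, one of which stochastically dominates the
other, and the inequality survives such a mixture. The example below shows
that $E_3\ge 0$ does not, even under (\ref{cover}). An argument for it must
therefore use more than the two conditional laws and their ordering. In our
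proof, the additional information enters through the crossed pairs of sections
$(V_0,W_1)$ and $(V_1,W_0)$ in (\ref{gamma}).

\bigskip
\subsection*{Appendix: Comparison with the quadratic inequalities}

Let the cube be partitioned into events $T,P_1,\dots,P_k,L$, with $k\ge 2$,
such that each $T\cup P_i$ is increasing. Gladkov \cite[Thm.~3.2]{Gladkov}
proved that every UI measure satisfies
\begin{equation} \label{gladkov}
   \mu(T)\,\mu(L) \; \ge \; \sum_{i<j}\mu(P_i)\,\mu(P_j).
\end{equation}
For $k=2$, this is positive association. We construct a law on $\{0,1\}^3$
that satisfies all these inequalities, but violates
Proposition~\ref{dependent}.

Take independent events $B,C,Q$ with probabilities $b,b,r$, and put
$A=(B\cup C)\cap Q$. The law of $(1_A,1_B,1_C)$ is UI. Call it $\nu_0$ for
$(b,r)=(\frac{1}{10},1)$ and $\nu_1$ for $(b,r)=(\frac15,\frac{19}{36})$, and
let $\nu=\frac12(\nu_0+\nu_1)$. All three laws are symmetric in $B$ and $C$,
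with the following probabilities.
$$ \renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
         & A & B & A\cap B & B\cap C & A\cap B\cap C \\ \hline
   \nu_0 & \frac{19}{100} & \frac{1}{10} & \frac{1}{10}
         & \frac{1}{100} & \frac{1}{100} \\
   \nu_1 & \frac{19}{100} & \frac{1}{5} & \frac{19}{180}
         & \frac{1}{25} & \frac{19}{900} \\
   \nu   & \frac{19}{100} & \frac{3}{20} & \frac{37}{360}
         & \frac{1}{40} & \frac{7}{450}
\end{array} $$

We first check that $\delta=\nu_1-\nu_0$ is non-negative on increasing events.
The support of $\nu_0$ is $\{000,110,101,111\}$, so it suffices to consider the
increasing events generated by some of these points. The non-trivial ones are
$A\cap B\cap C$, $A\cap B$, $A\cap C$ and $A\cap(B\cup C)$. The last of these
agrees with $A$ almost surely under both laws, and the table gives the claim.

Now fix a partition as in (\ref{gladkov}). Let $\alpha=\delta(T)\ge 0$ and
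$\beta=-\delta(L)\ge 0$, and let $\gamma_+$ and $\gamma_-$ be the sums of the
positive and of the negative parts of the numbers $\delta(P_i)$. The union of
$T$ with any collection of the $P_i$ is increasing, so $\gamma_-\le\alpha$.
Since $\alpha+\gamma_+-\gamma_-=\beta$, we also have $\gamma_+\le\beta$.
Along the segment $\nu_0+s\delta$, the difference of the two sides of
(\ref{gladkov}) is a polynomial in $s$ of degree at most two, whose
coefficient of $s^2$ is
$$ -\alpha\beta-\sum_{i<j}\delta(P_i)\,\delta(P_j)
   \; \le \; -\alpha\beta+\gamma_+\gamma_- \; \le \; 0 . $$
The polynomial is thus concave, and it is non-negative at $s=0$ and $s=1$.
Hence $\nu$ satisfies (\ref{gladkov}) for every admissible partition.

On the other hand, $\nu\bigl(A\setminus(B\cup C)\bigr)=0$, and the last row of
the table gives
$$ E_3(A,B,C) \; = \; \frac{7}{225}-\frac{37}{1200}-\frac{19}{40000}
   \; = \; -\,\frac{71}{360000} \; < \; 0 . $$
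By Proposition~\ref{dependent}, the law $\nu$ is not UI.

\bigskip
\end{document}
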